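# A short proof of global existence and boundedness for the rival-gang cross-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest and Heydari proved that a cross-diffusion model of two rival gangs has unique, global, bounded classical solutions in dimensions $n\le 3$. We give a short proof that works in every dimension. It consists of three estimates for one linear equation and one application of Banach's fixed point theorem on an arbitrary time interval. It needs no Moser iteration, no separate local theory or blow-up criterion, and no a priori estimate of second derivatives.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and let $D_u,D_v,\chi_u,\chi_v>0$. The model of Alsenafi and Barbaro [1], with general spray rates $f,g$, is

$$
\begin{aligned}
u_t&=\nabla\cdot(D_u\nabla u+\chi_u u\nabla w), &\qquad w_t&=-w+f(v),\\
v_t&=\nabla\cdot(D_v\nabla v+\chi_v v\nabla z), & z_t&=-z+g(u)
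\end{aligned}\tag{1}
$$

in $\Omega\times(0,\infty)$, with initial data $(u_0,v_0,w_0,z_0)$ and boundary conditions

$$
D_u\partial_\nu u+\chi_u u\,\partial_\nu w=D_v\partial_\nu v+\chi_v v\,\partial_\nu z=0\quad\text{on }\partial\Omega.\tag{2}
$$

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem.** *Let $n\ge1$ and $\alpha\in(0,1)$. Let $f,g\in C^1([0,\infty))$ be bounded and nonnegative, and let $w_0,z_0\in C^{2+\alpha}(\overline\Omega)$ be nonnegative. There is $C>0$ with the following property.*

*Let $M>0$, let $u_0,v_0\in C^{2+\alpha}(\overline\Omega)$ be nonnegative with $\|u_0\|_\infty+\|v_0\|_\infty\le M$, and suppose that the initial data satisfy (2). Then (1)–(2) has a unique global nonnegative classical solution, and*

$$
\|u(t)\|_\infty+\|v(t)\|_\infty\le CM,\qquad \|w(t)\|_\infty+\|z(t)\|_\infty\le C\qquad(t\ge0).\tag{3}
$$

*All four components lie in $C^1(\overline\Omega\times[0,\infty))$, and their spatial gradients grow at most exponentially in $t$. If $f,g\in C^2$, all four lie in $C^{2,1}(\overline\Omega\times[0,\infty))$.*

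**The meaning of "classical".** We require that the components lie in $C(\overline\Omega\times[0,\infty))\cap C^1(\overline\Omega\times(0,\infty))$, that the distributional divergences in (1) are continuous functions, and that all equations hold at every point. This class contains the usual $C^{2,1}$ solutions, so the uniqueness statement covers them.

For $f,g$ merely in $C^1$, no proof can give $C^{2,1}$ solutions. To see this, take $\Omega=(0,\pi)$, all parameters equal to $1$, $g=0$, and $f(s)=|s-1|^{3/2}$ on $[0,2]$. Take $u_0=1$, $v_0=1+\cos x$ and $w_0=z_0=0$. Then necessarily

$$
z=0,\qquad v=1+e^{-t}\cos x,\qquad w=2(e^{-t}-e^{-3t/2})\,|\cos x|^{3/2}.
$$

So $w_{xx}$ does not exist at $x=\pi/2$ for $t>0$. Neither does $u_{xx}$ for small $t>0$, because $u>0$ and the flux $u_x+uw_x$ is $C^1$ in $x$. Under the $C^1$ hypothesis, the equations must therefore be read in the flux form (1), both here and in [5].

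## 2. Previous work and what is new

For $n\le3$, existence, uniqueness and (3) are the main theorem of Fuest and Heydari [5, Theorem 1.1]. Theirs is the only proof I know of. It adapts a method of Tao and Winkler [12], which remains in use for related haptotaxis systems in two and three dimensions [9, 10]. The introduction of [10] also reports a result of Tao and Winkler in all dimensions. That result concerns a different model, with logistic damping, and uses a Moser-type iteration.

The contribution of this paper is a simpler proof, which replaces each of the three main parts of [5].

| Task | In [5] | Here |
|---|---|---|
| The bound $CM$ | Moser–Alikakos iteration with a quantitative Ehrling lemma (Lemma 3.3) | One differential inequality (Lemma 1) |
| Gradient bounds | Coupled $H^2$ and $W^{1,4}$ estimates, restarted near the putative blow-up time, then two rounds of maximal regularity (Lemmas 3.4–3.6) | One use of Duhamel's formula (Lemma 2) |
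| Existence and uniqueness | Local theory and a blow-up criterion, with proofs referred to earlier papers (Lemma 2.1) | One energy estimate (Lemma 3) and a contraction on all of $[0,T]$ |

The cases $n\ge4$ and the exponential gradient bound are not in [5]. They require no extra work.

Several ingredients have known sources.

- The substitution $a=e^hu$ is standard; see [4, 5]. The gradient estimate for the ODE components is as in [5, 12].
- Truncation goes back to De Giorgi and Stampacchia. Time-dependent levels occur, inside an iteration, in [6]. Carles and Gallo [2] derive finite-time extinction from Nash's inequality and an $L^1$ damping term. In Lemma 1 a rising level creates such a term, which makes iteration unnecessary.
- The free parameter in Lemma 2 is the usual device for proving interpolation inequalities.
- Integrating the flux in time, as in Lemma 3, is Oleinik's uniqueness method for the porous medium equation; see [13, Chapter 5].
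- The exponentially weighted metric in Section 5 is Bielecki's.

## 3. Standard facts

Fix $T>0$ and put $Q=\Omega\times(0,T)$. Let $D>0$, and let $a_0\in C^{2+\alpha}(\overline\Omega)$ satisfy $\partial_\nu a_0=0$. We use four standard facts. The first two are used only qualitatively.

**(F1) Linear solvability** ([7, §IV.9 and Lemma II.3.3], [3, Theorem 2.1]). For bounded measurable $V$ and $q$, the problem
$$a_t=D\Delta a+V\cdot\nabla a+qa,\qquad \partial_\nu a=0,\qquad a(0)=a_0$$
has a unique solution in $\bigcap_{p<\infty}W^{2,1}_p(Q)$. In particular, $a$ and $\nabla a$ are Hölder continuous on $\overline Q$.

**(F2) Regularity for the heat equation.** Let $a$ be as in (F1) and put $F=a_t-D\Delta a$. If $F$ is continuous on $\overline Q$ and Hölder continuous in $t$, uniformly in $x$, then $a_t\in C(\overline Q)$ [8, Corollary 3.1.24 and Theorem 4.3.1]. If $F$ is Hölder continuous on $\overline Q$, then $a\in C^{2,1}(\overline Q)$ [7, Theorem IV.5.3].

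**(F3) Smoothing** ([14, Lemma 1.3(ii)]). The Neumann heat semigroup satisfies $\|\nabla e^{t\Delta}\varphi\|_\infty\le C_\Omega\, t^{-1/2}\|\varphi\|_\infty$ for $t>0$ and $\varphi\in L^\infty(\Omega)$.

**(F4) Nash's inequality** ([11], with an extension operator). For $\psi\in H^1(\Omega)$ we have $\|\psi\|_2^{n+2}\le C_\Omega\|\psi\|_{H^1}^{n}\|\psi\|_1^2$.

## 4. Three estimates for a linear equation

Fix $D>0$ and $K\ge1$. Fix $u_0,h_0\in C^{2+\alpha}(\overline\Omega)$ such that $u_0\ge0$ and $a_0=e^{h_0}u_0$ satisfies $\partial_\nu a_0=0$. Call $h\in C(\overline Q)$ a *potential* if
$$h(0)=h_0,\qquad 0\le h\le K,\qquad h\text{ is $K$-Lipschitz in }t.$$

Let $h$ be a potential that is Lipschitz on $\overline Q$. By (F1) we can solve

$$
a_t=D(\Delta a-\nabla h\cdot\nabla a)+h_ta,\qquad \partial_\nu a=0,\qquad a(0)=a_0.\tag{4}
$$

Put $u=e^{-h}a$. Then $e^{-h}\nabla a=\nabla u+u\nabla h$, and (4) says that $u_t=D\nabla\cdot(\nabla u+u\nabla h)$ with no flux through $\partial\Omega$. Hence

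$$
\int_\Omega (u(t)-u_0)\varphi=-D\int_0^t\!\!\int_\Omega e^{-h}\nabla a\cdot\nabla\varphi\qquad(\varphi\in H^1(\Omega),\ 0\le t\le T).\tag{5}
$$

In particular, $\int_\Omega u(t)=\int_\Omega u_0$. In the three proofs below we rescale time so that $D=1$. This changes only $K$ and $T$.

**Lemma 1.** *We have $0\le u\le a\le C_1\|u_0\|_\infty$, where $C_1$ depends only on $\Omega,D,K$.*

*Proof.* Fix $t_0\in[0,T)$ and $k,\kappa\ge0$. For $t\ge t_0$ set
$$
\bar a=e^{-K(t-t_0)}a,\qquad \psi=\big(\bar a-k-\kappa(t-t_0)\big)_+,\qquad E(t)=\int_\Omega e^{-h}\psi^2 .
$$
By (4), $e^{-h}\bar a_t=\nabla\cdot(e^{-h}\nabla\bar a)+(h_t-K)e^{-h}\bar a$. The function $E$ is absolutely continuous, and integration by parts gives
$$
E'=\int_\Omega e^{-h}\Big(-2|\nabla\psi|^2-2\kappa\psi+2(h_t-K)\bar a\psi-h_t\psi^2\Big).
$$
Since $\bar a\psi\ge\psi^2$ and $h_t\le K$, the last two terms add up to at most $(h_t-2K)\psi^2\le-\psi^2$. Thus

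$$
E'\le-e^{-K}S,\qquad\text{where } S=\|\psi\|_{H^1}^2+\kappa\|\psi\|_1.\tag{6}
$$

No sign condition on $a$ was used, so the same holds with $-a$ in place of $a$.

*Constant level.* Take $t_0=\kappa=0$. Apply (6) to $-a$ with $k=0$, and to $a$ with $k=\|a_0\|_\infty$. In both cases $E(0)=0$, so $E\equiv0$. Therefore

$$
0\le a(t)\le e^{Kt}\|a_0\|_\infty.\tag{7}
$$

*Rising level.* Take $k=0$ and suppose $t_0+1\le T$. By (F4),
$$
\kappa^2E^{(n+2)/2}\le C_\Omega\|\psi\|_{H^1}^n\big(\kappa\|\psi\|_1\big)^2\le C_\Omega S^{(n+4)/2}.
$$
With $\gamma=2/(n+4)$, this reads $\kappa^{2\gamma}E^{1-\gamma}\le C_\Omega^\gamma S$. So (6) gives
$$(E^\gamma)'\le-(\kappa/C_0)^{2\gamma}\quad\text{as long as }E>0,$$
where $C_0$ depends only on $\Omega$ and $K$. Choose $\kappa=C_0\|a(t_0)\|_2$. Since $E$ is nonincreasing and $E(t_0)\le\|a(t_0)\|_2^2$, we get $E(t_0+1)=0$. That is,

$$
a(t_0+1)\le e^KC_0\|a(t_0)\|_2.\tag{8}
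$$

*Conclusion.* Let $N=\max_{\overline Q}a$. Conservation of mass gives
$$\|a(t_0)\|_2^2\le Ne^K\int_\Omega u(t_0)\le Ne^K|\Omega|\,\|u_0\|_\infty.$$
Using (7) for $t\le1$ and (8) for $t\ge1$, we find
$$N\le e^{2K}\|u_0\|_\infty+C(\Omega,K)\big(N\|u_0\|_\infty\big)^{1/2}.$$
Young's inequality finishes the proof. ∎

The next estimate is *linear* in $\nabla h$. This is what prevents gradient blow-up in (1).

**Lemma 2.** *For $0\le t\le T$,*
$$
\|\nabla a(t)\|_\infty+\|\nabla u(t)\|_\infty\le C_2\Big(1+\sup_{s\le t}\|\nabla h(s)\|_\infty\Big),
$$
*where $C_2$ depends only on $\Omega,D,K,u_0,h_0$.*

*Proof.* Put $H=\sup_{s\le t}\|\nabla h(s)\|_\infty$ and $P=\sup_{s\le t}\|\nabla a(s)\|_\infty$. By (F1), $P$ is finite. For any $\lambda\ge1$, the function $y=a-a_0$ has zero initial and Neumann data and satisfies
$$
y_t-\Delta y+\lambda y=\lambda y+\Delta a_0+h_ta-\nabla h\cdot\nabla a.
$$
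By Lemma 1, the right side is bounded in modulus by $m\lambda+HP$ up to time $t$, where $m$ depends only on the listed data. Duhamel's formula and (F3) give
$$
P\le\|\nabla a_0\|_\infty+C_\Omega(m\lambda+HP)\int_0^\infty\frac{e^{-\lambda s}}{\sqrt s}\,ds
=\|\nabla a_0\|_\infty+cm\sqrt\lambda+\frac{cH}{\sqrt\lambda}P,
$$
where $c=C_\Omega\sqrt\pi$. Choose $\sqrt\lambda=1+2cH$. The last term is then at most $P/2$, so
$$P\le2\|\nabla a_0\|_\infty+2cm(1+2cH).$$
Finally, $|\nabla u|\le|\nabla a|+a|\nabla h|$, and $a$ is bounded by Lemma 1. ∎

The third estimate compares two solutions without differentiating the difference of their potentials.

**Lemma 3.** *Suppose $a\le\Lambda$ and $|\nabla a|\le\Lambda$ on $Q$. Let $\tilde h$ be any potential. Let $\tilde u\in C(\overline Q)$ and $\tilde a=e^{\tilde h}\tilde u$ satisfy $\nabla\tilde a\in L^2(Q)$, and suppose (5) holds for $(\tilde u,\tilde a,\tilde h)$. Then*
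$$
\int_0^t\|\tilde u-u\|_2^2\le C_3\int_0^t\|\tilde h-h\|_2^2\qquad(0\le t\le T),
$$
*where $C_3$ depends only on $D,K,T,\Lambda$.*

*Proof.* Put
$$
d=\tilde u-u,\qquad r=e^{\tilde h-h}-1,\qquad J(t)=\int_0^t\big(e^{-\tilde h}\nabla\tilde a-e^{-h}\nabla a\big)\,ds.
$$
By (5), $\int_\Omega\varphi\, d=-\int_\Omega J\cdot\nabla\varphi$ at each time. At almost every time we may take $\varphi=\tilde a-a$. From the definitions,
$$
\tilde a-a=e^{\tilde h}d+ra,\qquad \nabla(\tilde a-a)=e^{\tilde h}J_t+r\nabla a.
$$
Hence
$$
\int_\Omega e^{\tilde h}\big(d^2+J\cdot J_t\big)=-\int_\Omega r\,(ad+\nabla a\cdot J)\le\tfrac12\|d\|_2^2+\tfrac12\|J\|_2^2+\Lambda^2\|r\|_2^2.
$$
Let $Y=\int_\Omega e^{\tilde h}|J|^2$. Since $\tilde h\ge0$ and $\tilde h_t\le K$, it follows that
$$
Y'+\|d\|_2^2\le(K+1)Y+2\Lambda^2\|r\|_2^2,\qquad Y(0)=0.
$$
Multiply by $e^{-(K+1)t}$, integrate, and use $|r|\le e^K|\tilde h-h|$. ∎

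## 5. Proof of the theorem

Set
$$
\xi=\frac{\chi_u}{D_u},\quad \eta=\frac{\chi_v}{D_v},\quad L=\max\{\|w_0\|_\infty,\|z_0\|_\infty,\sup f,\sup g\},\quad K=1+(\xi+\eta)L.
$$
We apply Section 4 with $(D,u_0,h_0)$ equal to $(D_u,u_0,\xi w_0)$ and to $(D_v,v_0,\eta z_0)$. In both cases $\partial_\nu a_0=0$, because the initial data satisfy (2). Let $C_1,C_2$ be constants that serve both cases, and let $\ell$ be a Lipschitz constant for $f$ and $g$ on $[0,C_1M]$. Put
$$
A=\max\{1,\ \|\nabla w_0\|_\infty,\ \|\nabla z_0\|_\infty,\ \ell C_2(1+\xi+\eta)\}.
$$
None of these constants depends on $T$. Moreover, $L$ and $C_1$ do not depend on $M$, $u_0$ or $v_0$.

### Step 1. An invariant set

Fix any $T>0$. Let $X$ be the set of Lipschitz pairs $W=(w,z)$ on $\overline Q$ such that

$$
W(0)=(w_0,z_0),\qquad 0\le w,z\le L,\qquad |w_t|,|z_t|\le L,\tag{9}
$$

$$
\|\nabla w(t)\|_\infty,\ \|\nabla z(t)\|_\infty\le Ae^{At}\qquad(0\le t\le T).\tag{10}
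$$

This set contains the time-independent pair $(w_0,z_0)$. By the Arzelà–Ascoli theorem, it is compact in $C(\overline Q)^2$.

For $W\in X$, the functions $\xi w$ and $\eta z$ are Lipschitz potentials. Let $a,b$ be the corresponding solutions of (4), and put $u=e^{-\xi w}a$ and $v=e^{-\eta z}b$. Lemmas 1 and 2 give

$$
0\le u,v,a,b\le C_1M,\qquad |\nabla u|,|\nabla v|,|\nabla a|,|\nabla b|\le C_2(1+\xi+\eta)Ae^{At}.\tag{11}
$$

Define $\Phi W=(\hat w,\hat z)$ by

$$
\hat w(t)=e^{-t}w_0+\int_0^te^{s-t}f(v(s))\,ds,\qquad \hat z(t)=e^{-t}z_0+\int_0^te^{s-t}g(u(s))\,ds.\tag{12}
$$

Then $0\le\hat w\le L$, and so $|\hat w_t|=|f(v)-\hat w|\le L$. By (11) and the choice of $A$,
$$
\|\nabla\hat w(t)\|_\infty\le A+A\int_0^tAe^{As}\,ds=Ae^{At}.
$$
The same bounds hold for $\hat z$. Thus $\Phi$ maps $X$ into itself.

### Step 2. Contraction

By (11), Lemma 3 applies with a single $\Lambda$ on all of $X$. For $W,\tilde W\in X$, formula (12), the Cauchy–Schwarz inequality and Lemma 3 give

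$$
\|\Phi\tilde W(t)-\Phi W(t)\|_2^2\le\ell^2T\int_0^t\big(\|\tilde u-u\|_2^2+\|\tilde v-v\|_2^2\big)\le B\int_0^t\|\tilde W-W\|_2^2,\tag{13}
$$

with $B>0$ independent of $W$, $\tilde W$ and $t$. Since $B\int_0^te^{2Bs}ds\le\frac12e^{2Bt}$, the map $\Phi$ is a contraction with constant $1/\sqrt2$ for the metric
$$\sup_{0\le t\le T}e^{-Bt}\|\tilde W(t)-W(t)\|_2.$$
This metric is weaker than the uniform one, so $X$ is compact in it and hence complete. Therefore $\Phi$ has a fixed point $W=(w,z)$.

By (9)–(11), the associated quadruple $(u,v,w,z)$ is nonnegative and satisfies (3) on $[0,T]$ with $C=2\max\{C_1,L\}$. It also satisfies an exponential gradient bound whose constants do not depend on $T$.

### Step 3. The solution is classical

For each $x$, the fixed point solves the ODE system

$$
w_t=-w+f(be^{-\eta z}),\qquad z_t=-z+g(ae^{-\xi w}).\tag{14}
$$

Regard $a$ and $b$ as given functions of $(x,t)$. By (F1), they and their gradients are Hölder continuous. So the right side of (14) and its first derivatives in $(x,w,z)$ are continuous. By differentiable dependence of ODE solutions on parameters, $\nabla W$ and $\partial_t\nabla W$ exist and are continuous on $\overline Q$. Also, $W_t$ is Hölder continuous by (14). Hence
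$$
F=a_t-D_u\Delta a=\xi w_ta-\chi_u\nabla w\cdot\nabla a
$$
is continuous on $\overline Q$ and Hölder continuous in $t$, uniformly in $x$. By (F2), $a_t$ is continuous on $\overline Q$, and likewise $b_t$.

It follows that $u,v,w,z\in C^1(\overline Q)$. The flux
$$D_u\nabla u+\chi_uu\nabla w=D_ue^{-\xi w}\nabla a$$
has zero normal component and the continuous divergence $u_t$. The same holds for $v$. So $(u,v,w,z)$ is a classical solution on $[0,T]$.

Now suppose $f,g\in C^2$. Differentiating (14) in $x$ gives a linear ODE for $\nabla W$ with Hölder continuous coefficients and data. So $\nabla W$, and hence $F$, is Hölder continuous on $\overline Q$. By (F2), $a\in C^{2,1}(\overline Q)$, and likewise $b$. The right side of (14) is now $C^2$ in $(x,w,z)$. Thus $w,z$, and then $u,v$, lie in $C^{2,1}(\overline Q)$.

### Step 4. Uniqueness

Let $(\tilde u,\tilde v,\tilde w,\tilde z)$ be any nonnegative classical solution on $[0,T]$ with the same data. Then $\tilde W=(\tilde w,\tilde z)$ is given by (12) with $\tilde u,\tilde v$ in place of $u,v$. So it satisfies (9), and $\tilde h=\xi\tilde w$ is a potential. With $\tilde a=e^{\tilde h}\tilde u$, integration by parts gives, for $t>0$,
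$$
\frac{d}{dt}\int_\Omega e^{\tilde h}\tilde u^2+2D_u\int_\Omega e^{-\tilde h}|\nabla\tilde a|^2=\int_\Omega\tilde h_te^{\tilde h}\tilde u^2.
$$
Since $\tilde u$ is bounded on $\overline Q$, integrating over $(\varepsilon,T)$ and letting $\varepsilon\to0$ shows that $\nabla\tilde a\in L^2(Q)$. Testing the equation with $\varphi$ and passing to the same limit gives (5). The same applies to $\tilde v$.

Lemma 3 now gives, exactly as in (13),
$$
\|\tilde W(t)-W(t)\|_2^2\le B'\int_0^t\|\tilde W-W\|_2^2.
$$
Here $B'$ involves a Lipschitz constant of $f$ and $g$ on an interval containing the ranges of $u,v,\tilde u,\tilde v$. Gronwall's lemma yields $\tilde W=W$. Lemma 3 then yields $\tilde u=u$ and $\tilde v=v$.

Since $T$ was arbitrary, uniqueness shows that the solutions on the intervals $[0,T]$ fit together into a unique global solution with the stated properties. ∎
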